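\documentclass[12pt,a4paper]{amsart}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\gl}{\lambda}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\sgn}{sgn}

\title[Comparison for Neumann problems on a quadrant]
{A short proof of the comparison principle for nonlinear Neumann
problems on a quadrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the comparison theorem of Ishii and Kumagai
for fully nonlinear elliptic equations on a quadrant with nonlinear
Neumann boundary conditions. The $C^{1,1}$ test function on which the
theorem rests is obtained as the convex conjugate of the maximum of two
explicit functions, one for each side of the quadrant. The functions
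describing the boundary conditions need only be contractions. Thus the
convexity, the monotonicity and the slope condition assumed by Ishii
and Kumagai can all be dropped.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the boundary value problem
\begin{equation}\label{N}
\left\{\begin{aligned}
&F(D^2u,Du,u,x)=0 &&\text{in }\Omega,\\
&H_i(Du)=0 &&\text{on }\partial_i\Omega,\quad i=1,2.
\end{aligned}\right.
\end{equation}
Here $\Omega=(0,\infty)^2$, the sets
$\partial_i\Omega=\{x\in\ol\Omega : x_i=0\}$ are the two sides of
$\Omega$, and $F$ is degenerate elliptic. Our only hypothesis on the
boundary operators is that, for some $\alpha\in[0,1)$,
\begin{equation}\tag{B}\label{B}
\left\{\begin{aligned}
&H_1(p)=-p_1+h_1(p_2),\qquad H_2(p)=-p_2+h_2(p_1),\\
&|h_i(s)-h_i(t)|\le\alpha|s-t|\quad\text{for } s,t\in\R,\ i=1,2.
\end{aligned}\right.
\end{equation}

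Such problems arise when the directions of reflection of a diffusion
are controlled. Biswas, Ishii, Saha and Wang \cite{BISW} studied them
on orthants, and their comparison theorem essentially requires the
$H_i$ to be positively homogeneous of degree one. Ishii and Kumagai
\cite[Theorem 6.2]{IK} dispensed with homogeneity in the plane. Their
hypothesis (B1) amounts to \eqref{B} with $h_1,h_2$ convex and
nondecreasing. They also impose a condition, (B3), on the slopes of a
family of chords joining the curves $H_1=0$ and $H_2=0$, and they leave
open whether it can be avoided \cite[Section 3]{IK}.

Our purpose is to give a simpler proof of their theorem. The proof uses
only \eqref{B}, so it also shows that (B3) is unnecessary. For Neumann
type problems on domains with a regular boundary, see
\cite{Ba,CIL,I}. For linear oblique conditions on domains with corners,
see Dupuis and Ishii \cite{DI}.

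As in \cite{DI,BISW,IK}, the difficulty lies in finding a substitute
for the penalty $|x-y|^2$ that is compatible with both boundary
conditions. What is needed is a function $f$ on $\R^2$, with quadratic
growth and of class $C^{1,1}$ (that is, with a globally Lipschitz
gradient), such that for $i=1,2$,
\begin{equation}\label{sign}
H_i(Df(x))\ge0\ \ \text{if } x_i\le0,\qquad
H_i(Df(x))\le0\ \ \text{if } x_i\ge0.
\end{equation}
Following \cite{IK}, we look for $f$ as the conjugate of a uniformly
convex function $\eta$. Conjugation inverts gradients, so \eqref{sign}
asks that the partial derivative $D_i\eta$ have the sign of $-H_i$.

In \cite[Sections 2--4]{IK} the function to be conjugated is built from
prescribed level sets, and the extra hypotheses serve to make it convex
and to control its normal cones. We replace that construction by a
formula. Suppose that $h_1(0)=h_2(0)=0$. If $k_1$ is the inverse of
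$t\mapsto t+h_1(t)$ and
\[
\eta_1(p)=\int_0^{p_1+p_2}k_1(s)\,ds-p_1p_2+Mp_2^2,
\]
then $D_1\eta_1$ has the sign of $-H_1$ everywhere, whatever the
constant $M$. Define $\eta_2$ symmetrically and take
$\eta=\max\{\eta_1,\eta_2\}$. When $M$ is large, the maximum selects
$\eta_1$ only where $|p_2|$ is at least nearly as large as $|p_1|$.
There $D_2\eta_1$ and $-H_2$ both have the sign of $p_2$, so the second
sign condition holds as well.

This choice of $\eta$ is the new ingredient. The use of $p_1+p_2$ as a
parameter along a graph is Minty's device \cite{Mi}, and the sign
property of $\eta$ is akin to the one that defines an ordinal potential
of a game \cite{MS}. The passage from $f$ to the comparison theorem
follows \cite[Section 6]{IK} and \cite{CIL}, and is written out in
full. Apart from elementary facts, we quote only the maximum principle
for semicontinuous functions.

Section 2 establishes the two properties of $\eta$ that we need, and
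Section 3 transfers them to its conjugate. Both sections assume that
the $h_i$ vanish at the origin. Section 4 lifts this restriction and
proves the comparison theorem, Theorem \ref{comparison}.

\section{Convex function $\eta$}

In this section and the next we assume \eqref{B} and the normalization
\begin{equation}\tag{B0}\label{B0}
h_1(0)=h_2(0)=0.
\end{equation}
We write $e_1,e_2$ for the coordinate vectors, agree that $\sgn0=0$,
and fix
\[
\Lambda=\frac1{1-\alpha}\ge1,\qquad M=3\Lambda^2.
\]

The difference quotients of $t\mapsto t+h_i(t)$ lie in $[1-\alpha,2]$.
This map therefore has an inverse $k_i:\R\to\R$, which vanishes at $0$
and has difference quotients in $[\frac12,\Lambda]$. Consequently the
$C^1$ function $K_i(s)=\int_0^sk_i(t)\,dt$ satisfies
\begin{equation}\label{K}
\tfrac14s^2\le K_i(s)\le\tfrac\Lambda2s^2,
\qquad s\mapsto K_i(s)-\tfrac14s^2\ \text{ is convex}.
\end{equation}
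For $p\in\R^2$ we define
\begin{equation}\label{eta}
\begin{aligned}
\eta_1(p)&=K_1(p_1+p_2)-p_1p_2+Mp_2^2,\\
\eta_2(p)&=K_2(p_1+p_2)-p_1p_2+Mp_1^2,\\
\eta(p)&=\max\{\eta_1(p),\eta_2(p)\}.
\end{aligned}
\end{equation}

\begin{lemma}\label{convex}
The function $p\mapsto\eta(p)-\frac18|p|^2$ is convex, and
$\frac18|p|^2\le\eta(p)\le2M|p|^2$ for all $p\in\R^2$.
\end{lemma}

\begin{proof}
We have
\begin{align*}
\eta_1(p)-\tfrac18|p|^2
&=\bigl[K_1(p_1+p_2)-\tfrac14(p_1+p_2)^2\bigr]\\
&\quad+\tfrac18(p_1-2p_2)^2+(M-\tfrac38)p_2^2.
\end{align*}
By \eqref{K}, the three terms on the right are convex and nonnegative,
and $\eta_1(p)\le(\Lambda+\frac12+M)|p|^2\le2M|p|^2$. So the assertions
hold for $\eta_1$. They hold for $\eta_2$ by symmetry, and hence for
the maximum.
\end{proof}

\begin{lemma}\label{key}
If $\eta_j(p)=\eta(p)$, then $\sgn D_i\eta_j(p)=-\sgn H_i(p)$ for
$i=1,2$.
\end{lemma}

\begin{proof}
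By symmetry we may take $j=1$. The definition of $k_1$ gives
\[
D_1\eta_1(p)=k_1(p_1+p_2)-p_2=k_1(p_1+p_2)-k_1(h_1(p_2)+p_2).
\]
Since $k_1$ is strictly increasing, this has the sign of
$p_1-h_1(p_2)=-H_1(p)$.

To treat $i=2$, we first show that
\begin{equation}\label{cone}
|p_2|\ge\theta|p_1|,\qquad\text{where }\
\theta=1-\frac\Lambda M=\frac{2+\alpha}3>\max\{\alpha,\tfrac12\}.
\end{equation}
Only the case $|p_2|<|p_1|$ needs a proof. From
$\eta_2(p)\le\eta_1(p)$ and \eqref{K} we then get
\[
M(p_1^2-p_2^2)\le K_1(p_1+p_2)\le\tfrac\Lambda2(|p_1|+|p_2|)^2
\le\Lambda|p_1|(|p_1|+|p_2|),
\]
and division by $M(|p_1|+|p_2|)$ gives \eqref{cone}.

If $p_2=0$, then $p=0$ by \eqref{cone}, and $D_2\eta_1(p)=H_2(p)=0$.
If $p_2\ne0$, then \eqref{cone} yields
\begin{gather*}
|h_2(p_1)|\le\alpha|p_1|<|p_2|,\\
|D_2\eta_1(p)-2Mp_2|=|k_1(p_1+p_2)-p_1|\le(3\Lambda+2)|p_2|<2M|p_2|.
\end{gather*}
Thus $-H_2(p)=p_2-h_2(p_1)$ and $D_2\eta_1(p)$ both have the sign of
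$p_2$.
\end{proof}

\section{$C^{1,1}$ test function}

Let $\phi$ be the convex conjugate of $\eta$:
\begin{equation}\label{phi}
\phi(x)=\max_{p\in\R^2}\,(x\cdot p-\eta(p)).
\end{equation}
By Lemma \ref{convex}, the maximum is attained at exactly one point
$p(x)$, and
\begin{equation}\label{phi-growth}
\tfrac1{8M}|x|^2\le\phi(x)\le2|x|^2.
\end{equation}

\begin{theorem}\label{test}
Assume \eqref{B} and \eqref{B0}. Then $\phi$ is differentiable, $D\phi$
is $4$-Lipschitz, and \eqref{sign} holds with $f=\phi$.
\end{theorem}

\begin{proof}
The regularity is a standard consequence of uniform convexity, and we
recall the argument. Let $p=p(x)$. Then $x$ is a subgradient of $\eta$
at $p$, so $x-p/4$ is a subgradient of the convex function
$\eta-\frac18|\cdot|^2$ at $p$. That is,
\begin{equation}\label{subgrad}
\eta(q)\ge\eta(p)+x\cdot(q-p)+\tfrac18|q-p|^2
\quad\text{for all } q\in\R^2.
\end{equation}
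Inserting \eqref{subgrad} into the definition of $\phi(x+z)$ gives the
upper bound in
\[
0\le\phi(x+z)-\phi(x)-p\cdot z\le2|z|^2,
\]
and the lower bound is immediate from \eqref{phi}. Hence
$D\phi(x)=p(x)$. Next take $q=p(y)$ in \eqref{subgrad}, exchange $x$
and $y$, and add. The result,
$\frac14|p(x)-p(y)|^2\le(x-y)\cdot(p(x)-p(y))$, shows that $D\phi$ is
$4$-Lipschitz.

Now suppose that $\sigma:=\sgn H_i(p)\ne0$, where still $p=D\phi(x)$.
For $j=1,2$ and all small $t>0$ we have
$\eta_j(p+t\sigma e_i)<\eta(p)$. This follows from Lemma \ref{key} if
$\eta_j(p)=\eta(p)$, and from continuity otherwise. By \eqref{subgrad},
\[
t\sigma x_i\le\eta(p+t\sigma e_i)-\eta(p)<0.
\]
So $H_i(p)<0$ forces $x_i>0$, and $H_i(p)>0$ forces $x_i<0$. This is
\eqref{sign}.
\end{proof}

\section{Comparison principle}

A translation of the gradient variable removes \eqref{B0}, as in
\cite{IK}. We thus recover \cite[Corollary 6.1]{IK} under \eqref{B}
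alone.

\begin{corollary}\label{f}
Assume \eqref{B}. There is a convex function $f\in C^{1,1}(\R^2)$
satisfying \eqref{sign} such that $f(0)=0$, $Df$ is $4$-Lipschitz and,
for some $\delta,C>0$,
\begin{equation}\label{f-growth}
\delta|x|^2-C\le f(x)\le C(|x|^2+1)\quad\text{for all } x\in\R^2.
\end{equation}
\end{corollary}

\begin{proof}
The contraction $p\mapsto(h_1(p_2),h_2(p_1))$ of $\R^2$ has a fixed
point $a$, and $H_1(a)=H_2(a)=0$. The operators $p\mapsto H_i(p+a)$
therefore satisfy \eqref{B} and \eqref{B0}. Let $\phi$ be the function
\eqref{phi} built from them. By Theorem \ref{test} and
\eqref{phi-growth}, $f(x)=\phi(x)+a\cdot x$ has the stated properties.
\end{proof}

Let $\bS^2$ be the space of symmetric $2\times2$ matrices with the
usual order and the operator norm, and let $I$ be the identity matrix.
The hypotheses on $F$ are those of \cite[Section 6]{IK}. Namely, $F$ is
continuous on $\bS^2\times\R^2\times\R\times\ol\Omega$, and there are
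$\mu,L>0$ and a continuous nondecreasing function $\omega$ on
$[0,\infty)$, with $\omega(0)=0$, such that the following hold for all
$X,Y\in\bS^2$, $p,q\in\R^2$, $u\in\R$ and $x,y\in\Omega$.
\begin{enumerate}
\item[(F1)] The map $r\mapsto F(X,p,r,x)-\mu r$ is nondecreasing.
\item[(F2)] $|F(X,p,u,x)-F(Y,q,u,x)|\le L(|X-Y|+|p-q|)$.
\item[(F3)] Whenever $\beta>0$ and
\begin{equation}\label{matrix}
-\beta\begin{pmatrix}I&0\\0&I\end{pmatrix}
\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}
\le\beta\begin{pmatrix}I&-I\\-I&I\end{pmatrix},
\end{equation}
we have
\[
F(X,p,u,x)-F(Y,p,u,y)\ge
-\omega\bigl(\beta|x-y|^2+|x-y|(|p|+1)\bigr).
\]
\end{enumerate}
By continuity, these conditions extend to $x,y\in\ol\Omega$.

The semijets $J^{2,\pm}$ and their closures $\ol J^{2,\pm}$ are those
of \cite{CIL}, taken relative to $\ol\Omega$. An upper semicontinuous
function $v$ on $\ol\Omega$ is a \emph{viscosity subsolution} of
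\eqref{N} if, for all $x\in\ol\Omega$ and $(p,X)\in J^{2,+}v(x)$,
\begin{equation}\label{def}
F(X,p,v(x),x)\le0,\quad\text{or}\quad
H_i(p)\le0\ \text{ for some $i$ with } x\in\partial_i\Omega.
\end{equation}
In particular, only one of three inequalities is required at the
corner. Condition \eqref{def} is closed in $(X,p,v(x),x)$, so it also
holds for $(p,X)\in\ol J^{2,+}v(x)$. A \emph{viscosity supersolution}
is a lower semicontinuous function that satisfies the same condition
with $J^{2,-}$ and with both inequalities reversed.

\begin{theorem}\label{comparison}
Assume \eqref{B} and \textup{(F1)--(F3)}. If $v$ is a bounded viscosity
subsolution and $w$ is a bounded viscosity supersolution of \eqref{N},
then $v\le w$ on $\ol\Omega$.
\end{theorem}

This contains \cite[Theorem 6.2]{IK}, because (B1) there implies
\eqref{B}. (The words ``lower'' and ``upper'' are interchanged in the
statement of that theorem, whose proof uses the convention above. If
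sub- and supersolutions are instead defined through semicontinuous
envelopes, Theorem \ref{comparison} gives $v\le v^*\le w_*\le w$ with
no semicontinuity assumption.)

We shall use the following special case of the maximum principle for
semicontinuous functions \cite[Theorem 3.2]{CIL}, on the locally
compact set $\ol\Omega$.

\begin{lemma}\label{sums}
Let $V$ and $-W$ be real-valued and upper semicontinuous on
$\ol\Omega$, and let $p\in\R^2$, $\gamma>0$ and
$\hat x,\hat y\in\ol\Omega$. Suppose that
\[
V(x)-W(y)-p\cdot(x-y)-\tfrac\gamma2|x-y-(\hat x-\hat y)|^2
\]
attains its maximum over $\ol\Omega\times\ol\Omega$ at
$(\hat x,\hat y)$. Then there are $X,Y\in\bS^2$ such that
$(p,X)\in\ol J^{2,+}V(\hat x)$, $(p,Y)\in\ol J^{2,-}W(\hat y)$, and
\eqref{matrix} holds with $\beta=3\gamma$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{comparison}]
Let $\psi(x)=x_1+x_2+2e^{-x_1}+2e^{-x_2}$. On $\ol\Omega$ we have
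$\psi(x)\ge|x|$, $|D_i\psi|\le1$ and $|D\psi|+|D^2\psi|\le4$. Moreover
$D_i\psi=-1$ on $\partial_i\Omega$. Since $\alpha<1$, it follows that
for all $p\in\R^2$ and $\ep>0$,
\begin{equation}\label{strict}
H_i(p-\ep D\psi(x))<H_i(p)<H_i(p+\ep D\psi(x))
\quad\text{if } x\in\partial_i\Omega.
\end{equation}
Suppose that $v>w$ at some point. We can then fix $\ep>0$ so small that
$V=v-\ep\psi$ and $W=w+\ep\psi$ satisfy
\begin{equation}\label{m}
m:=\sup_{\ol\Omega}\,(V-W)>8L\ep/\mu.
\end{equation}

Take $f$ from Corollary \ref{f}. For $\gl\ge1$, the function
\[
V(x)-W(y)-\gl^{-1}f(\gl(x-y))
\]
is upper semicontinuous on $\ol\Omega\times\ol\Omega$ and tends to
$-\infty$ as $|x|+|y|\to\infty$. Let $(x_\gl,y_\gl)$ be a maximum
point, and put $z_\gl=x_\gl-y_\gl$ and $p_\gl=Df(\gl z_\gl)$. The
maximum is at least $m$ because $f(0)=0$. Hence, by \eqref{f-growth},
\begin{equation}\label{penalty}
\begin{aligned}
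m+\delta\gl|z_\gl|^2-C/\gl&\le V(x_\gl)-W(y_\gl)\\
&\le v(x_\gl)-w(y_\gl)-\ep(|x_\gl|+|y_\gl|).
\end{aligned}
\end{equation}
As $v$ and $w$ are bounded, so are $x_\gl$, $y_\gl$ and
$\gl|z_\gl|^2$. From now on we let $\gl\to\infty$ along a sequence for
which $x_\gl$ and $y_\gl$ converge, necessarily to the same point. By
semicontinuity, $\limsup\,(V(x_\gl)-W(y_\gl))\le m$, so \eqref{penalty}
gives $\gl|z_\gl|^2\to0$. Since $|p_\gl|\le|Df(0)|+4\gl|z_\gl|$, we get
\begin{equation}\label{r}
r_\gl:=12\gl|z_\gl|^2+|z_\gl|(|p_\gl|+1)\to0.
\end{equation}

Because $Df$ is $4$-Lipschitz, we have for all $z\in\R^2$
\[
\gl^{-1}f(\gl z)\le\gl^{-1}f(\gl z_\gl)+p_\gl\cdot(z-z_\gl)
+2\gl|z-z_\gl|^2,
\]
with equality at $z=z_\gl$. Thus Lemma \ref{sums} applies at
$(x_\gl,y_\gl)$ with $p=p_\gl$ and $\gamma=4\gl$. It provides
$X_\gl,Y_\gl$ that satisfy \eqref{matrix} with $\beta=12\gl$ and
\begin{align*}
\bigl(p_\gl+\ep D\psi(x_\gl),\,X_\gl+\ep D^2\psi(x_\gl)\bigr)
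&\in\ol J^{2,+}v(x_\gl),\\
\bigl(p_\gl-\ep D\psi(y_\gl),\,Y_\gl-\ep D^2\psi(y_\gl)\bigr)
&\in\ol J^{2,-}w(y_\gl).
\end{align*}

If $x_\gl\in\partial_i\Omega$, then $z_\gl\cdot e_i\le0$, and
\eqref{sign} and \eqref{strict} give
\[
H_i(p_\gl+\ep D\psi(x_\gl))>H_i(p_\gl)\ge0.
\]
If $y_\gl\in\partial_i\Omega$, then $z_\gl\cdot e_i\ge0$, and they give
\[
H_i(p_\gl-\ep D\psi(y_\gl))<H_i(p_\gl)\le0.
\]
Every boundary alternative in the definitions of sub- and supersolution
is thereby excluded, at the corner too. So the inequalities for $F$
hold at both jets, and (F2) turns them into
\[
F(X_\gl,p_\gl,v(x_\gl),x_\gl)\le4L\ep,\qquad
F(Y_\gl,p_\gl,w(y_\gl),y_\gl)\ge-4L\ep.
\]
By \eqref{penalty}, $v(x_\gl)-w(y_\gl)\ge m-C/\gl>0$ for large $\gl$.
We subtract the last two displayed inequalities and apply (F1), then
(F3):
\begin{align*}
8L\ep&\ge\mu\,(v(x_\gl)-w(y_\gl))\\
&\qquad+F(X_\gl,p_\gl,w(y_\gl),x_\gl)-F(Y_\gl,p_\gl,w(y_\gl),y_\gl)\\
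&\ge\mu\,(m-C/\gl)-\omega(r_\gl).
\end{align*}
In the limit, \eqref{r} gives $8L\ep\ge\mu m$, which contradicts
\eqref{m}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Ba} G. Barles, \emph{Nonlinear Neumann boundary conditions for
quasilinear degenerate elliptic equations and applications},
J. Differential Equations \textbf{154} (1999), 191--224.

\bibitem{BISW} A. Biswas, H. Ishii, S. Saha and L. Wang, \emph{On
viscosity solution of HJB equations with state constraints and
reflection control}, SIAM J. Control Optim. \textbf{55} (2017),
365--396.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's
guide to viscosity solutions of second order partial differential
equations}, Bull. Amer. Math. Soc. (N.S.) \textbf{27} (1992), 1--67.

\bibitem{DI} P. Dupuis and H. Ishii, \emph{On oblique derivative
problems for fully nonlinear second-order elliptic PDE's on domains
with corners}, Hokkaido Math. J. \textbf{20} (1991), 135--164.

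\bibitem{I} H. Ishii, \emph{Fully nonlinear oblique derivative problems
for nonlinear second-order elliptic PDE's}, Duke Math. J. \textbf{62}
(1991), 633--661.

\bibitem{IK} H. Ishii and T. Kumagai, \emph{Nonlinear Neumann problems
for fully nonlinear elliptic PDEs on a quadrant}, arXiv:2108.13107
(2021).

\bibitem{Mi} G. J. Minty, \emph{Monotone (nonlinear) operators in
Hilbert space}, Duke Math. J. \textbf{29} (1962), 341--346.

\bibitem{MS} D. Monderer and L. S. Shapley, \emph{Potential games},
Games Econom. Behav. \textbf{14} (1996), 124--143.

\end{thebibliography}

\end{document}
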